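\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{intthm}{Theorem}
\renewcommand{\theintthm}{\Alph{intthm}}
\theoremstyle{definition}
\newtheorem{defi}[lemma]{Definition}
\newtheorem{exa}[lemma]{Example}

\newcommand{\Perf}{\mathfrak{Perf}}
\newcommand{\Diam}{\mathfrak{Diam}}
\newcommand{\Shv}{\mathfrak{Shv}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\fE}{\mathfrak{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\isom}{\stackrel{\sim}{\rightarrow}}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Spd}{Spd}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Eq}{Eq}
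\DeclareMathOperator{\Tw}{Tw}
\DeclareMathOperator{\Isom}{Isom}

\begin{document}

\title{Categorical representation of diamonds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all equivalences between the categories of perfectoid spaces (or diamonds, or v-sheaves) over two small v-sheaves. Each of them comes from a factorization of Frobenius into two partial Frobenii. We deduce the converse of Scholze's tilting equivalence. We also deduce that a seminormal $p$-adic rigid analytic space without isolated points is determined by the abstract category of perfectoid spaces over it. This is a $p$-adic analytic counterpart of the reconstruction theorems of Mochizuki and Wakabayashi.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

How much of a geometric object is remembered by the category of objects lying over it? For locally noetherian schemes, S. Mochizuki \cite{Mzk} showed that nothing is lost, and R. van Dobben de Bruyn \cite{vDdB} removed all finiteness hypotheses (see also \cite{AG}). Y. Wakabayashi \cite{Wak} found that the answer is different for superschemes. Every superscheme carries a canonical involution, and twisting this involution by a torsor changes the superscheme without changing the category. His theorem says that, for locally noetherian superschemes, these fermionic twists are the only ambiguity.

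The present paper answers the question in $p$-adic geometry, where equivalences between the categories over different bases are a basic tool. Scholze's tilting equivalence \cite{Sch12} identifies perfectoid spaces over a perfectoid field $K$ with perfectoid spaces over its tilt $K^\flat$. The absolute Frobenius $\varphi$ produces further equivalences, by the same mechanism as Wakabayashi's involution. We shall show that there are no others.

Let $\fC$ be one of the three categories
\[
\Perf\subseteq\Diam\subseteq\Shv
\]
of perfectoid spaces of characteristic $p$, diamonds, and small v-sheaves \cite{Sch17}. For a small v-sheaf $X$, write $\fC_{/X}$ for the category of objects of $\fC$ equipped with a morphism to $X$. We regard it as an abstract category, with no topology and no sheaf of rings. If $X$ is the diamond of an analytic adic space over $\bZ_p$, then tilting identifies $\Perf_{/X}$ with the category of perfectoid spaces over that adic space.

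A \emph{Frobenius twist} from $X$ to $X'$ is a v-sheaf $\cP$ with a factorization $\varphi_{\cP}=ab$ into automorphisms, such that $\cP$ is a $\bZ$-torsor over $X$ via $a$ and a $\bZ$-torsor over $X'$ via $b$ (cf.\ Definition \ref{twist}). It induces an equivalence $\fC_{/X}\isom\fC_{/X'}$. Twists with trivial torsor come from isomorphisms $X\isom X'$. Write $\Tw(X,X')$ for the groupoid of Frobenius twists and $\Eq(-,-)$ for the groupoid of equivalences between two categories. The main theorem is the following.

\begin{intthm}\label{A}
Let $X$ and $X'$ be nonempty small v-sheaves in characteristics $p$ and $p'$. If $\fC_{/X}$ and $\fC_{/X'}$ are equivalent, then $p=p'$. When $p=p'$, the functor
\[
\Tw(X,X')\longrightarrow \Eq(\fC_{/X},\fC_{/X'})
\]
is an equivalence of groupoids.
\end{intthm}

No finiteness or representability condition is imposed on $X$ or $X'$. For $\fC=\Shv$, the theorem says that the structure sheaf of the v-topos can be recovered from the topos, up to Frobenius. It also implies that $\Perf$, $\Diam$ and $\Shv$ have no nontrivial autoequivalences (cf.\ Proposition \ref{absolute}). The twists cannot be omitted: the Fargues--Fontaine curve and its mirror curve are twists of each other (cf.\ Example \ref{mirror}).

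Theorem \ref{A} takes place in characteristic $p$, so one has to ask how much of an object of characteristic $0$ survives. In the last section we prove that a nonarchimedean field of characteristic $0$ which is not perfectoid is determined by its diamond, without the structure morphism to $\Spd\bQ_p$. This yields the next two theorems.

\begin{intthm}[Converse of the tilting equivalence]\label{B}
Let $K$ and $L$ be perfect nonarchimedean fields of positive residue characteristic. The category of perfectoid spaces over $K$ is equivalent to the category of perfectoid spaces over $L$ if and only if either $K\cong L$, or $K$ and $L$ are both perfectoid and $K^\flat\cong L^\flat$.
\end{intthm}

\begin{intthm}\label{C}
Let $X$ and $X'$ be nonempty seminormal rigid analytic spaces over complete extensions of $\bQ_p$ and $\bQ_{p'}$. Suppose that $X$ has no isolated point with perfectoid residue field. Then the functor
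\[
\Isom(X,X')\longrightarrow\Eq(\fC_{/X^\diamond},\fC_{/X'^\diamond})
\]
is an equivalence. Here the source is the set of isomorphisms of adic spaces, with no compatibility with the base fields required.
\end{intthm}

Thus Mochizuki's theorem holds for these spaces, although the category involved consists of objects of characteristic $p$. For example, Kedlaya and Temkin \cite[Theorem 1.3]{KT} found an untilt $C$ of $\bC_p^\flat$ that is not isomorphic to $\bC_p$. The categories of perfectoid spaces over $C$ and over $\bC_p$ are equivalent. By Theorem \ref{C}, those over $\mathbb{P}^1_C$ and over $\mathbb{P}^1_{\bC_p}$ are not.

The easy half of Theorem \ref{A} is proved in \S\,1. The other half is a step-by-step reconstruction, carried out in \S\,2. The arguments of \cite{Mzk}, \cite{Wak} and \cite{vDdB} recover the structure sheaf from nilpotent thickenings, and perfectoid spaces have none. We first recover the geometric points. We then recover their residue fields, using a theorem of Evans--Hrushovski and Gismatullin \cite{EH}, \cite{Gis}, which has been applied in a similar role in birational anabelian geometry (cf.\ \cite{Top}). Quasi-compactness turns the isomorphism of residue fields into a homomorphism modulo a pseudo-uniformizer. Perfectness lifts it to the structure sheaf, as in the proof of the tilting equivalence.

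The closest earlier results to those of \S\,3 that we know of are the following. Kedlaya and Liu \cite{KL} showed that the diamond functor is fully faithful on seminormal rigid spaces \emph{over a fixed base field}, and we use their result. Fargues and Fontaine \cite[Proposition 10.1.1]{FF} showed that the Galois group of a $p$-adic local field fixes only one closed point of their curve, which gives Proposition \ref{field} for such fields. For general fields we use instead a direct estimate of traces, in the tradition of the theory of deeply ramified fields \cite{CG}.

\section{Diamonds and Frobenius twists}

In this section we collect some facts on v-sheaves, define Frobenius twists, and attach an equivalence of categories to each twist.

All spaces belong to a fixed universe. A nonarchimedean field is complete for a nontrivial absolute value, and isomorphisms of such fields are topological. We write $\Spa K=\Spa(K,\cO_K)$ and $\Spd K=(\Spa K)^\diamond$. We abbreviate quasi-compact to qc, and quasi-compact and quasi-separated to qcqs.

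\subsection{Small v-sheaves}

A \emph{geometric point} is a space $\Spa(C,C^+)$, where $C$ is an algebraically closed nonarchimedean field of characteristic $p$ and $C^+$ is an open and bounded valuation subring. It is a \emph{rank one point} if $C^+=\cO_C$. We use the following facts from \cite{Sch17}.

\begin{itemize}
\item[(S1)] Every qc small v-sheaf admits a surjection from a strictly totally disconnected perfectoid space. Such a space is affinoid, its connected components are geometric points, and its qc subsheaves are affinoid perfectoid spaces (\S\,7).
\item[(S2)] A cofiltered limit of affinoid perfectoid spaces is affinoid perfectoid. Its underlying space is the limit of the spaces, and its ring $\cO^+$ is the completed colimit of the rings $\cO^+$. Its category of qcqs \'etale objects is the colimit of the corresponding categories (Proposition 6.4). In particular, cofiltered limits preserve strict total disconnectedness.
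\item[(S3)] A qc morphism of small v-sheaves is surjective if and only if it is surjective on topological spaces (Lemma 12.11). Hence a qc subsheaf of an affinoid perfectoid space, being pro-constructible and stable under generalization, is the intersection of its qc open neighborhoods.
\item[(S4)] Open immersions, finite \'etale morphisms and separated \'etale morphisms can be recognized after a v-cover of the target (\S\S\,9--10). In particular, a torsor under a discrete group is separated and \'etale.
\item[(S5)] A sub-v-sheaf of a diamond is a diamond. The source of a surjective \'etale morphism is a diamond if and only if its target is (Propositions 11.6, 11.7 and 11.10).
\end{itemize}

\subsection{The sheaf $\cO^+$}

Let $S=\Spa(R,R^+)$ be affinoid perfectoid of characteristic $p$, with pseudo-uniformizer $\varpi$. On $\Shv_{/S}$, the sheaf $\cO^+$ is represented by the disc $\bB_S$ with $\cO^+(\bB_S)=R^+\langle t^{1/p^\infty}\rangle$. Quotients such as $\cO^+/\varpi$ are formed as v-sheaves. The vanishing locus of a section of $\cO^+/\varpi$ is open, by (S4). We have $\cO^+=\varprojlim\cO^+/\varpi^n$, because a compatible system lifts termwise over a tower of affinoid covers, and the limit of the tower is again a cover.

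\begin{lemma}\label{approx}
Let $D$ be a qcqs v-sheaf over $S$. Let $\{D_i\}$ be a filtered decreasing family of qc subsheaves, with intersection $D_\infty$.
\begin{itemize}
\item[(i)] An open subsheaf of $D$ containing $D_\infty$ contains some $D_i$. In particular, a section of $\cO^+/\varpi$ on some $D_j$ that vanishes on $D_\infty$ vanishes on some $D_i$.
\item[(ii)] For $f\in\cO^+(D_\infty)$, the class $f\bmod\varpi$ extends to a section of $\cO^+/\varpi$ on some $D_i$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose a strictly totally disconnected cover $\widetilde D\to D$. The preimages $\widetilde D_i$ are affinoid and pro-constructible, and their limit is the preimage $\widetilde D_\infty$. Assertion (i) follows from compactness of the constructible topology.

For (ii), by (S2) some $g\in\cO^+(\widetilde D_j)$ is congruent to $f$ modulo $\varpi$ on $\widetilde D_\infty$. The two pullbacks of $g\bmod\varpi$ agree on $\widetilde D_\infty\times_D\widetilde D_\infty$. By (i), they agree on some $\widetilde D_i\times_D\widetilde D_i$. So $g\bmod\varpi$ descends to $D_i$.
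\end{proof}

\begin{lemma}\label{lift}
Let $\mathcal{A}$ be a sheaf of perfect $\bF_p$-algebras on $\Shv_{/S}$. Every ring homomorphism $\mathcal{A}\to\cO^+/\varpi$ lifts uniquely to a ring homomorphism $\mathcal{A}\to\cO^+$.
\end{lemma}

\begin{proof}
Since $\cO^+$ is perfect and complete, it is the inverse limit of $\cO^+/\varpi$ along Frobenius.
\end{proof}

\begin{lemma}\label{endo}
Every endomorphism of the sheaf of rings $\cO^+$ on $\Shv_{/S}$ is $x\mapsto x^{p^n}$ for a unique locally constant function $n\colon|S|\to\bZ$. In particular, it is an automorphism.
\end{lemma}

\begin{proof}
The endomorphism is a series $\sum r_it^i\in R^+\langle t^{1/p^\infty}\rangle$. Multiplicativity says that the $r_i$ are orthogonal idempotents. They tend to zero and have sum $1$, so the series is $t^i$ locally on $S$. Additivity forces $i\in p^{\bZ}$.
\end{proof}

\subsection{Frobenius twists}

The absolute Frobenius $\varphi$ is an automorphism of the identity functor of $\Shv$. It takes the place of the fermionic involution of \cite{Wak}.

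\begin{defi}\label{twist}
A \textbf{Frobenius twist} from $X$ to $X'$ is a quadruple $\tau=(\cP,a,u,u')$, where $\cP$ is a small v-sheaf, $a$ is an automorphism of $\cP$, and
\begin{itemize}
\item $u\colon\cP\to X$ is a $\bZ$-torsor for the action generated by $a$;
\item $u'\colon\cP\to X'$ is a $\bZ$-torsor for the action generated by $b:=\varphi a^{-1}$.
\end{itemize}
An isomorphism of twists is an isomorphism of the sheaves $\cP$ compatible with $a$, $u$ and $u'$.
\end{defi}

An isomorphism $f\colon X\isom X'$ gives the twist with $\cP=X\times\bZ$, $a(x,n)=(x,n+1)$ and $u'(x,n)=f\varphi^n(x)$. Every twist for which $u$ is a trivial torsor is of this form.

Let $\tau$ be a twist and let $T\in\Shv_{/X}$. On $T\times_X\cP$ put $a_T=\mathrm{id}\times a$ and $b_T=\varphi a_T^{-1}$. Define
\[
\Phi_\tau(T):=(T\times_X\cP)/b_T^{\bZ}\in\Shv_{/X'}.
\]
A section $s\colon T\to\cP$ over $X$ gives an isomorphism
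\begin{equation}\label{graph}
T\xrightarrow{(\mathrm{id},s)}T\times_X\cP\longrightarrow\Phi_\tau(T),
\end{equation}
because $b_T$ permutes the translates of the graph of $s$ simply transitively. Replacing $s$ by $as$ composes \eqref{graph} with $\varphi$.

\begin{lemma}\label{torsor}
A $\bZ$-torsor over a perfectoid space is trivial locally in the analytic topology. A $\bZ$-torsor over $\Spd K$, for a nonarchimedean field $K$, is trivial.
\end{lemma}

\begin{proof}
Consider a torsor over $\Spd(K,K^+)$, where $K^+$ is a valuation ring. By (S4) it has a section over the geometric point given by the completed algebraic closure of $K$. The descent cocycle is locally constant, so it is determined by its values at rank one points. There it is a continuous homomorphism from the absolute Galois group of $K$ to $\bZ$, and hence zero. So the torsor is trivial.

The localization of a perfectoid space at a point is of this form. It is the limit of the affinoid neighborhoods of the point, so a section over it extends to a neighborhood by (S2).
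\end{proof}

\begin{prop}\label{easy}
The functor $\Phi_\tau$ restricts to an equivalence $\fC_{/X}\isom\fC_{/X'}$ for each of the three categories $\fC$.
\end{prop}

\begin{proof}
Objects of $\Shv_{/X}$ are sheaves over $\cP$ with a lift of $a$. Objects of $\Shv_{/X'}$ are sheaves over $\cP$ with a lift of $b$. The formula $b_T=\varphi a_T^{-1}$ matches the two kinds of lifts. So $\Phi_\tau$ is an equivalence, whose inverse is attached to the twist $(\cP,b,u',u)$.

It preserves diamonds, by (S5), and open immersions, by (S4). If $T$ is a perfectoid space, then Lemma \ref{torsor} and \eqref{graph} show that $\Phi_\tau(T)$ has an open cover by open subspaces of $T$. So it is a perfectoid space. The same arguments apply to the inverse.
\end{proof}

\begin{exa}\label{mirror}
Let $K$ be a perfectoid field of characteristic $p$. The two partial Frobenii of $\Spa K\times\Spd\bQ_p$ define a twist between the diamond of the Fargues--Fontaine curve of $K$ and the mirror curve $\Spa K\times(\Spd\bQ_p/\varphi^{\bZ})$ (cf.\ \cite[\S\,II.1]{FS}).

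Twists need not be isomorphic, even for perfectoid spaces. Let $L=\bF_p(\!(t^{1/p^\infty})\!)$. Then $\cP=\Spa K\times\Spa L$ is the punctured perfectoid open unit disc over $K$, and each partial Frobenius acts freely and totally discontinuously. Comparing coefficients in a series $\sum x_it^i$ shows that the rings of global functions on the two quotients are $L$ and $K$. So the quotients are not isomorphic if $K$ is algebraically closed.
\end{exa}

\section{Proof of Theorem A}

Throughout this section we fix an equivalence $\Phi\colon\fC_{/X}\isom\fC_{/X'}$. We show in turn that $\Phi$ respects v-covers, geometric points, residue fields and, locally, the structure sheaf.

\subsection{}

The first step reduces the problem to the case $\fC=\Shv$. A family of morphisms with a common target is \emph{extremal} if it factors through no monomorphism other than an isomorphism. It is \emph{universally extremal} if all its base changes are extremal.

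\begin{prop}[\textbf{Characterization of open immersions}]\label{open}
A monomorphism $U\to T$ in $\Perf_{/X}$ is an open immersion if and only if it satisfies the following condition.
\begin{itemize}
\item[$(A)$:] For every set $J$ with at least two elements, there exist $W\to T$, a universally extremal family of sections $\{s_j\colon T\to W\}_{j\in J}$, and an action of the symmetric group of $J$ on $W$ over $T$ permuting the $s_j$ accordingly, such that $U$ is the equalizer of $s_j$ and $s_k$ whenever $j\neq k$.
\end{itemize}
\end{prop}

\begin{proof}
If $U$ is open, glue $J$ copies of $T$ along $U$. Conversely, assume $(A)$. Take $J$ uncountable and of cardinality greater than that of the set of open subsets of $|T|$. For $y\in|T|$, let $T_y$ be the localization at $y$. The $s_j$ are jointly surjective: if they missed $w\in|W|$, their base change to the localization at $w$ would factor through the complement of its closed point.

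Let $x\in|U|$. Choose an affinoid neighborhood $V\subseteq W$ of the common image $s_j(x)$, lying over an affinoid open subspace of $T$. For infinitely many $j$, the set $s_j^{-1}(V)$ is one and the same neighborhood $T_0$ of the image of $x$.

We claim that $T_y\to T$ factors through $U$ for every $y\in T_0$. Suppose not. Two sections with the same value at $y$ agree on $T_y$, since each inverts the same map of completed residue fields. So the $s_j(y)$ are distinct, and the fiber $W_y$ of $|W|\to|T|$ is the set $J$. Its topology is $T_0$ and invariant under all permutations, hence $T_1$. The open subset $V\cap W_y$ is spectral and $T_1$, hence compact Hausdorff, and it is infinite. Choose two of its points $v_1$, $v_2$ and disjoint open neighborhoods $N_1$, $N_2$. The transposition of $v_1$ and $v_2$ takes $N_1$ to an open set which meets $N_2$ in $\{v_2\}$. By symmetry $W_y$ is discrete. Then $V\cap W_y$ is finite, a contradiction.

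Choose $j\ne k$ with $s_j^{-1}(V)=s_k^{-1}(V)=T_0$. By the claim, the two morphisms $T_0\to V$ agree at all points. They are therefore equal, since functions on a perfectoid space are determined by their values. So $T_0\to T$ factors through $U$. As $x$ was arbitrary, the monomorphism $U\to T$ is an open immersion.
\end{proof}

\begin{prop}[\textbf{Characterization of v-covers}]\label{covers}
The functor $\Phi$ preserves and reflects v-covers. It extends, uniquely up to unique isomorphism, to an equivalence $\Shv_{/X}\isom\Shv_{/X'}$.
\end{prop}

\begin{proof}
The categories $\Diam$ and $\Shv$ are closed under subsheaves. In these two cases the v-covers are therefore exactly the extremal families.

For $\Perf$, Proposition \ref{open} shows that $\Phi$ identifies the lattices of open subsets of $T$ and $\Phi(T)$, compatibly with pullback. The spaces are sober, so we obtain homeomorphisms $|T|\cong|\Phi(T)|$ natural in $T$. The definition of a v-cover involves only these spaces and the maps between them.

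In all three cases, $\Shv_{/X}$ is the category of small sheaves on the site $\fC_{/X}$.
\end{proof}

\subsection{}

From now on we identify $\Shv_{/X}$ with $\Shv_{/X'}$ by means of $\Phi$, and call this category $\fE$. Limits, colimits, surjections, quasi-compactness and quasi-separatedness are intrinsic to $\fE$. Other notions come in two versions, and we call \emph{primed} the version transported from $X'$. For example, $\cO'^+(T):=\cO^+(\Phi(T))$. The situation is symmetric in the two versions.

Call an object of $\fE$ \emph{admissible} if it is a strictly totally disconnected perfectoid space in both senses.

\begin{lemma}\label{adm}
Every qc object of $\fE$ admits a surjection from an admissible object. The connected components of an admissible object are the same in both senses, and are geometric points in both senses.
\end{lemma}

\begin{proof}
Starting from a qc object $T$, use (S1) to choose surjections
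\[
T\leftarrow T_1\leftarrow T_2\leftarrow\cdots,
\]
where $T_n$ is strictly totally disconnected in the unprimed sense for odd $n$ and in the primed sense for even $n$. The limit can be computed along either subsequence. By (S2) and (S3), it is admissible and surjects onto $T$.

The open and closed subspaces are the complemented subobjects. The components are the minimal nonempty intersections of these.
\end{proof}

\subsection{}\label{points}

In \S\S\,\ref{points}--\ref{liftsec} we fix a component $S_0$ of an admissible object, and work over $S_0$. Write it as $\Spa(K,K^+)$ in the unprimed sense and as $\Spa(K',K'^+)$ in the primed sense. The symbol $\varpi'$ denotes a pseudo-uniformizer of $K'$.

\begin{prop}[\textbf{Characterization of geometric points}]\label{geom}
An object over $S_0$ is a geometric point if and only if it is a primed geometric point.
\end{prop}

\begin{proof}
By symmetry it suffices to treat a geometric point $P=\Spa(C,C^+)$. Call a surjection $\pi\colon Q\to P$ a \emph{presentation} if $Q$ is a geometric point in both senses. Every surjection onto $P$ is refined by a presentation: refine it by an admissible cover, and take a component that meets the fiber over the closed point.

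\smallskip
\emph{Step 1. Approximate sections.} Let $Q=\Spa(L,L^+)\to P$ be a presentation, and let $\varpi\in C$ be a pseudo-uniformizer. Let $D$ be the product over $P$ of copies of $\bB_P$, with coordinates $x_\lambda$ indexed by $\lambda\in L^+$. Then $Q$ is the subsheaf of $D$ on which $\lambda\mapsto x_\lambda$ is a homomorphism of $C^+$-algebras. So $Q=\bigcap D_i$, where each $D_i$ is the rational subset on which finitely many of the functions
\[
x_\lambda+x_\mu-x_{\lambda+\mu},\qquad x_\lambda x_\mu-x_{\lambda\mu},\qquad x_c-c\quad(c\in C^+)
\]
are divisible by some fixed power of $\varpi$.

We have $L^+\cap C=C^+$. By Robinson's theorem \cite{Rob}, a nontrivially valued algebraically closed field is existentially closed in every valued extension. So each $D_i\to P$ has a section $s_i$. As $D$ is qcqs and the $D_i$ are qc, Lemma \ref{approx} applies to this family \emph{in the primed sense}.

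\smallskip
\emph{Step 2. The map $\cO'^+(P)\to(\cO'^+/\varpi')(P)$ is surjective for every $\varpi'$.} Given a section $\bar f$ of the quotient, choose a presentation $Q$ on which it lifts to $f\in\cO'^+(Q)$. By Lemma \ref{approx}, $f\bmod\varpi'^2$ extends to some $D_i$. After shrinking $D_i$, the reduction of this extension modulo $\varpi'$ is the pullback of $\bar f$. Pulling back along $s_i$ gives a lift of $\bar f$ to $(\cO'^+/\varpi'^2)(P)$. Now iterate and use completeness.

\smallskip
\emph{Step 3. $P$ is the primed spectrum of a field.} Fix a presentation $\pi\colon Q\to P$, and write $Q=\Spa(L',L'^+)$ in the primed sense. In this step all geometric notions are primed.

By descent, $C':=\cO'(P)$ is a closed perfect subfield of $L'$ containing $K'$, and $C'^+:=\cO'^+(P)$ equals $C'\cap L'^+$. Put $P_1=\Spa(C',C'^+)$. The composite $Q\to P\to P_1$ is surjective. To prove $P=P_1$, it suffices to show that the qc subsheaf
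\[
R:=Q\times_PQ\subseteq Q\times_{P_1}Q
\]
is everything. By (S3), we must show the following: if $A$ is a geometric point and $x,y\colon A\to Q$ agree on $C'$, then $\pi x=\pi y$.

Let $B$ be the product over $S_0$ of discs indexed by $L'^+$, and let $\iota\colon Q\to B$ be the tautological embedding. We view $R$ as a qc subsheaf of $B\times_{S_0}B$. Let $V$ be a qc open neighborhood of $R$. It is a finite union of rational subsets, so it is the preimage of an open subsheaf
\[
\overline V\subseteq(\cO'^+/\varpi')^J\times_{S_0}B
\]
for some $\varpi'$ and some finite set $J$ of coordinates.

By Lemma \ref{approx}\,(ii), the $J$-coordinates of $\iota$ modulo $\varpi'$ extend to a morphism $\bar c\colon D_j\to(\cO'^+/\varpi')^J$. The preimage of $\overline V$ under $\bar c\times\iota$ is open in $D_j\times_PQ$ and contains $Q\times_PQ$. By Lemma \ref{approx}\,(i), it contains some $D_i\times_PQ$. Lift $\bar cs_i$ by Step 2, and set the remaining coordinates equal to zero. We obtain $c\colon P\to B$ such that $(c\pi,\iota)\colon Q\to B\times_{S_0}B$ factors through $V$.

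The coordinates of $c$ lie in $C'$, so $c\pi x=c\pi y$. Hence the qc open subspace
\[
W_V:=\{z\in B\times_{S_0}A\mid (z,\iota x)\in V,\ (z,\iota y)\in V\}
\]
has a section over $A$. In particular it meets the fiber over the closed point of $A$. By compactness of the constructible topology, $\bigcap_VW_V$ also meets this fiber. Since $\bigcap V=R$, there are a surjection of geometric points $A_1\to A$ and $z\in B(A_1)$ such that $(z,\iota x)$ and $(z,\iota y)$ both lie in $R(A_1)$. Therefore $\pi x=\pi y$.

\smallskip
\emph{Step 4. $C'$ is algebraically closed.} A finite Galois extension of $C'$ gives a torsor over $P$ under a finite group. This torsor is trivial, because $P$ is an unprimed geometric point. So $C'$ is separably closed, and it is perfect.
\end{proof}

The rank one points are the geometric points with no proper nonempty subobject. So they too are the same in both senses.

\subsection{}

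Let $k$ and $k'$ be the residue fields of $\cO_K$ and $\cO_{K'}$. For a rank one point $P$ over $S_0$, let $l(P)\supseteq k$ and $l'(P)\supseteq k'$ be its two residue fields. For an extension $l/k$ of algebraically closed fields, let $\mathcal{L}(l/k)$ be the lattice of algebraically closed intermediate fields.

We use the following theorem of Evans--Hrushovski \cite{EH} and Gismatullin \cite{Gis}.

\begin{quote}
\emph{Let $l/k$ and $l'/k'$ be extensions of algebraically closed fields, of transcendence degree at least $5$. Every isomorphism $\mathcal{L}(l/k)\isom\mathcal{L}(l'/k')$ is induced by a field isomorphism $l\isom l'$ taking $k$ onto $k'$. In positive characteristic, this isomorphism is unique up to a power of Frobenius.}
\end{quote}

\noindent
It is stated there for the combinatorial geometry of algebraic dependence. That geometry consists of the atoms of $\mathcal{L}(l/k)$, and it determines and is determined by the lattice.

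\begin{prop}[\textbf{Characterization of residue fields}]\label{res}
There are field isomorphisms $\theta_P\colon l(P)\isom l'(P)$, natural in the rank one point $P$ over $S_0$. In particular, $p=p'$.
\end{prop}

\begin{proof}
Let $P=\Spa C$. Every element of $\mathcal{L}(l(P)/k)$ is of the form $l(P_1)$ for a morphism of rank one points $P\to P_1$ over $S_0$. Indeed, lift a transcendence basis to $C$ and take the completed algebraic closure of the field it generates over $K$.

Monomorphisms from $P$ to geometric points $Q=\Spa(C,C^+)$ over $S_0$ correspond to valuation rings $W$ of $l(P)$ containing the image of $K^+$. The morphism $P\to P_1$ extends to $Q$ if and only if $l(P_1)\subseteq W$. An algebraically closed subfield of $l(P)$ is the intersection of the valuation rings containing it. So, for two such morphisms $P\to P_1$ and $P\to P_2$, the inclusion $l(P_1)\subseteq l(P_2)$ is equivalent to the following condition.
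\begin{itemize}
\item[$(B)$:] For every monomorphism $P\to Q$ to a geometric point over $S_0$, if $P\to P_2$ extends to $Q$, then so does $P\to P_1$.
\end{itemize}
By Proposition \ref{geom}, condition $(B)$ has the same meaning in both senses. Hence $l(P_1)\mapsto l'(P_1)$ is an isomorphism of lattices
\[
\lambda_P\colon\mathcal{L}(l(P)/k)\isom\mathcal{L}(l'(P)/k').
\]
For any morphism $\widetilde P\to P$ of rank one points, $\lambda_{\widetilde P}$ extends $\lambda_P$.

Call $P$ \emph{large} if $l(P)/k$ has transcendence degree at least $5$. Then so does $l'(P)/k'$. The field isomorphisms inducing $\lambda_P$ form a single Frobenius orbit $\Theta_P$. For a morphism $\widetilde P\to P$ of large points, restriction is a bijection $\Theta_{\widetilde P}\to\Theta_P$. Restriction to $k$ is injective on $\Theta_P$, since Frobenius has infinite order on $k$.

Any two large points are dominated by a third. So the set of restrictions to $k$ is independent of $P$. Choose one element of this set, and let $\theta_P\in\Theta_P$ be its extension. This family is natural on large points.

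For arbitrary $P$, define $\theta_P$ by restricting $\theta_{\widetilde P}$ for a large $\widetilde P\to P$. Any two choices of $\widetilde P$ are dominated by a third over $P$, so $\theta_P$ is well defined and natural.
\end{proof}

\subsection{}\label{liftsec}

We now pass from residue fields to the sheaf $\cO^+$. As in Weil's theory of group chunks, we write an arbitrary element as a sum of two generic ones.

\begin{prop}\label{pointhom}
There is a homomorphism of sheaves of rings $\cO^+\to\cO'^+$ on $\fE_{/S_0}$.
\end{prop}

\begin{proof}
Give $K(t)$ the Gauss valuation attached to $K^+$. Extend it to an algebraic closure and complete. This defines a geometric point $Y$ over $S_0$ with a function $t\in\cO^+(Y)$. Let $Y^\circ$ be its rank one point. By Proposition \ref{geom}, $Y$ is also a primed geometric point.

Let $w\in l'(Y^\circ)$ be the image under $\theta_{Y^\circ}$ of the residue class of $t$. All extensions of a valuation to an algebraic closure are conjugate. So $Y$ has an automorphism over $S_0$ taking $t$ to $t^{-1}$. By naturality, it takes $w$ to $w^{-1}$. It also preserves the image of $\cO'^+(Y)$ in $l'(Y^\circ)$. This image is a valuation ring, so it contains $w$ or $w^{-1}$, and hence both. Choose a lift $\widetilde w\in\cO'^+(Y)$ of $w$.

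Put $Z=Y\times_{S_0}Y$ and
\[
q=\mathrm{pr}_1^*t+\mathrm{pr}_2^*t\in\cO^+(Z),\qquad
h=\mathrm{pr}_1^*\widetilde w+\mathrm{pr}_2^*\widetilde w\in\cO'^+(Z).
\]
At every rank one point $P\to Z$, the isomorphism $\theta_P$ takes the residue class of $q$ to that of $h$.

The morphism $q\colon Z\to\bB_{S_0}$ is surjective. Indeed, let $A=\Spa(C,C^+)$ be a geometric point over $S_0$, and let $x\in C^+$. Construct $Y_A\to A$ as we constructed $Y\to S_0$, with a variable $v$. The classes of $v$ and $x-v$ in the residue field of $\cO^+(Y_A)$ are transcendental over the residue field of $C^+$. So both $t\mapsto v$ and $t\mapsto x-v$ send the Gauss valuation ring of $K(t)$ into $\cO^+(Y_A)$. By conjugacy again, they extend to morphisms $Y_A\to Y$. This lifts $x$ to $Z$ over the cover $Y_A\to A$.

Consider the following four subobjects of powers of $Z$ over $S_0$, each with a section of $\cO'^+$:
\[
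\begin{array}{ll}
\{q(x)=q(y)\}, & h(x)-h(y);\\
\{q(x)+q(y)=q(z)\}, & h(x)+h(y)-h(z);\\
\{q(x)q(y)=q(z)\}, & h(x)h(y)-h(z);\\
\{q(x)=1\}, & h(x)-1.
\end{array}
\]
These objects are affinoid, hence qc in $\fE$. Each section has absolute value less than $1$ at every rank one point, because the $\theta_P$ are ring homomorphisms. Cover the four objects by primed affinoids. By compactness of their Berkovich spectra, all four absolute values are bounded by one constant less than $1$. The value group of $K'$ is dense, so all four sections are divisible by a suitable $\varpi'$.

The first divisibility says that $h\bmod\varpi'$ descends along $q$ to a morphism $\cO^+\to\cO'^+/\varpi'$. The other three say that this morphism is a ring homomorphism. Since $\cO^+$ is perfect, Lemma \ref{lift}, applied in the primed sense, lifts it to $\cO'^+$.
\end{proof}

\subsection{}

The same lifting property allows us to pass from a point to a neighborhood. For $T\in\fE$, let
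\[
F_T,\ F'_T\colon\fE_{/T}\longrightarrow\Shv
\]
be the two forgetful functors, $F_T(T_1)=T_1$ and $F'_T(T_1)=\Phi(T_1)$.

\begin{prop}[\textbf{Characterization of the structure sheaf}]\label{local}
Every admissible object $S$ is covered by open and closed subspaces $U$ such that $F_U\cong F'_U$.
\end{prop}

\begin{proof}
Let $S_0$ be a component of $S$, and let $U$ run through its open and closed neighborhoods. Then $\bB_{S_0}=\bigcap\bB_U$. Choose a primed pseudo-uniformizer $\varpi'$ on $S$.

The homomorphism of Proposition \ref{pointhom} is an element of $\cO'^+(\bB_{S_0})$. By Lemma \ref{approx}\,(ii), its class modulo $\varpi'$ extends to some $\bB_U$. By Lemma \ref{approx}\,(i), applied to $\bB_U\times_U\bB_U$ and to $U$, the extension is a ring homomorphism $\cO^+\to\cO'^+/\varpi'$ after shrinking $U$. By Lemma \ref{lift}, it lifts to a ring homomorphism $\theta\colon\cO^+\to\cO'^+$ on $\fE_{/U}$.

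By symmetry, after shrinking $U$ again, there is also a ring homomorphism $\psi\colon\cO'^+\to\cO^+$. Both $\psi\theta$ and $\theta\psi$ are automorphisms, by Lemma \ref{endo}. So $\theta$ is an isomorphism.

Let $\varpi$ be an unprimed pseudo-uniformizer on $U$. A primed rank one point of $U$ lies over a component, so it is also an unprimed rank one point. At such a point $\theta$ is an isomorphism of valuation rings of rank one. Hence $\theta(\varpi)$ is a nonzero nonunit at every such point, and so it is a primed pseudo-uniformizer.

For admissible $T$ over $U$, it follows that $\theta$ extends to an isomorphism of Huber pairs
\[
(\cO(T),\cO^+(T))\isom(\cO'(T),\cO'^+(T)).
\]
This gives isomorphisms $T\cong\Phi(T)$, natural in $T$. The admissible objects form a basis of $\fE_{/U}$ by Lemma \ref{adm}, and both forgetful functors preserve colimits. So these isomorphisms extend to an isomorphism $F_U\cong F'_U$.
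\end{proof}

\subsection{}

It remains to glue the local isomorphisms.

\begin{proof}[Proof of Theorem \ref{A}]
We have seen that $p=p'$. By Propositions \ref{easy} and \ref{covers}, we may assume $\fC=\Shv$. We construct an inverse to $\tau\mapsto\Phi_\tau$.

Given $\Phi$, put $\cP(T):=\Isom(F_T,F'_T)$. This is a sheaf on $\fE$ by descent, and it is locally nonempty by Proposition \ref{local}. An automorphism of $F_T$ induces an automorphism of $\cO^+$, and is determined by it. By Lemma \ref{endo}, it is a locally constant power of $\varphi$. Thus $\cP$ is a $\bZ$-torsor $u\colon\cP\to X$, with generator $a(s)=s\circ\varphi$.

For $T\in\fE$, the tautological element of $\cP(\cP)$ gives an isomorphism of v-sheaves
\[
\alpha_T\colon T\times_X\cP\isom\Phi(T\times_X\cP),
\]
natural in $T$. Pulling back the tautological element along $a$ composes it with $\varphi$. Naturality with respect to $a_T$ therefore gives $\Phi(a_T)\,\alpha_T\,\varphi=\alpha_T\,a_T$, that is,
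\begin{equation}\label{intertwine}
\alpha_T\,b_T\,\alpha_T^{-1}=\Phi(a_T)^{-1}.
\end{equation}
Now $\Phi(T\times_X\cP)\to\Phi(T)$ is a $\bZ$-torsor with generator $\Phi(a_T)$. Taking $T=X$, we see that the composite $u'\colon\cP\cong\Phi(\cP)\to X'$ is a $\bZ$-torsor with generator $b$. So $\tau_\Phi:=(\cP,a,u,u')$ is a Frobenius twist. For general $T$, equation \eqref{intertwine} gives a natural isomorphism $\Phi_{\tau_\Phi}(T)\cong\Phi(T)$ over $X'$. The construction is functorial in $\Phi$.

Conversely, let $\tau=(\cP,a,u,u')$ be a twist. By \eqref{graph}, each $s\in\cP(T)$ defines an isomorphism $F_T\cong F'_T$ for the functor $\Phi_\tau$. The resulting map from $\cP$ to the torsor attached to $\Phi_\tau$ commutes with the generators, so it is an isomorphism. It also commutes with the morphisms to $X'$. Hence $\tau\cong\tau_{\Phi_\tau}$, naturally in $\tau$.
\end{proof}

\section{Further rigidity properties}

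In this section we determine the twists in three situations: over the final object, over a field, and over a rigid analytic space.

\subsection{The absolute case}

\begin{prop}\label{absolute}
Every autoequivalence of $\Perf$, $\Diam$ or $\Shv$ is isomorphic to the identity functor. The automorphism group of the identity functor is $\varphi^{\bZ}$.
\end{prop}

\begin{proof}
By Theorem \ref{A}, it suffices to show that every $\bZ$-torsor over the final object is trivial, with automorphism group $\bZ$. The space $S=\Spa\bF_p(\!(t^{1/p^\infty})\!)$ covers the final object, and the torsor is trivial over $S$ by Lemma \ref{torsor}. The space $S\times S$ is a punctured open disc, so it is connected. The descent cocycle is therefore constant, and it vanishes on the diagonal. Finally, the final object is connected, since $S$ is.
\end{proof}

\subsection{Norms of traces}\label{traces}

Let $L$ be a nonarchimedean field of characteristic $0$ and residue characteristic $p$. Let $C$ be its completed algebraic closure, and let $G=\Gal(\overline L/L)$.

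We use Ax's theorem \cite{Ax} in the following form, with $\kappa=|p|^{-3}$. For a closed subgroup $H\subseteq G$, the field $C^H$ is the completion of $\overline L^H$. Moreover, for every $z\in C$ there is $z_0\in C^H$ with
\[
|z-z_0|\le\kappa\sup_{g\in H}|gz-z|.
\]

For an open subgroup $N\subseteq H$, define
\[
\delta(N,H):=\sup_{0\ne x\in C^N}|\Tr_{C^N/C^H}x|/|x|\in(0,1].
\]
This number is multiplicative in towers. One inequality is clear. For the other, let $x$ and $y$ nearly realize the suprema for the upper and lower extensions, and consider $xy/\Tr(x)$, where the trace is that of the upper extension.

Call $H$ \emph{deep} if $\delta(N,H)=1$ for every open $N\subseteq H$. Open subgroups of a deep group are deep. For a continuous surjection $c\colon H\to\bZ_p$, put $H_n=c^{-1}(p^n\bZ_p)$.

\begin{lemma}\label{bounded}
If $\delta(H_n,H)$ is bounded away from $0$, then it equals $1$ for all $n$.
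\end{lemma}

\begin{proof}
Put $\delta_n=\delta(H_{n+1},H_n)$. We claim that $\delta_{n+1}^2>|p|$ implies $\delta_n\ge\delta_{n+1}$.

Let $L_0\subseteq L_1\subseteq L_2$ be the fixed fields of $H_n$, $H_{n+1}$ and $H_{n+2}$. Let $\sigma$ generate $\Gal(L_2/L_0)$, and put $\rho=\sigma^p$. Take $x\in L_2$ with $\Tr_{L_2/L_1}x=1$ and $|p||x|^2<1$. Note that $|x|\geq1$. The element $d=\sigma x-x$ has trace $0$ in $L_1$. So
\[
y:=-\sum_{i=1}^{p-1}(d+\rho d+\dots+\rho^{i-1}d)\,\rho^ix
\]
satisfies $\rho y-y=d$ and $|y|\le|x|^2$. Hence $e:=x-(y+\sigma y+\dots+\sigma^{p-1}y)$ is fixed by $\sigma$, and $|e|\le|x|^2$. Taking the trace to $L_1$ gives
\[
1-\Tr_{L_2/L_0}y=pe.
\]
The right side has absolute value less than $1$. So $|\Tr_{L_2/L_0}y|=1$, and $\delta_n\delta_{n+1}\ge|x|^{-2}$. Letting $|x|$ tend to $\delta_{n+1}^{-1}$ proves the claim.

The hypothesis says that $\prod\delta_n>0$, so $\delta_n\to1$. Fix $r<1$ with $r^2>|p|$. Then $\delta_n>r$ for large $n$. By the claim and descending induction, $\delta_n>r$ for all $n$. Now let $r\to1$.
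\end{proof}

\begin{lemma}\label{period}
Let $q\in C^H$ satisfy $|q-1|<1$ and $\log q\ne0$. Suppose that for every $n$ there is $z\in C^\times$ with
\[
gz/z\in q^{\,c(g)+p^n\bZ_p}\qquad\text{for all }g\in H.
\]
Then $\delta(H_n,H)=1$ for all $n$.
\end{lemma}

\begin{proof}
Put $r_n=|p^n\log q|$. Take $n$ so large that all elements of $q^{p^n\bZ_p}$ lie within $r_n$ of $1$, and $\kappa r_n<|p|^{1/(p-1)}$. By Ax's theorem there is $z_0\in C^{H_n}$ with $|z_0/z-1|\le\kappa r_n$. Choose $\gamma\in H$ with $c(\gamma)=1$, and put $v=\gamma z_0/(qz_0)\in C^{H_n}$. Then $|v-1|\le\kappa r_n$, and the norm of $v$ to $C^H$ is $q^{-p^n}$. Thus
\[
|\log v|\le\kappa r_n,\qquad\Tr(\log v)=-p^n\log q.
\]
So $\delta(H_n,H)\ge\kappa^{-1}$, and Lemma \ref{bounded} applies.
\end{proof}

\begin{lemma}\label{ext}
Let $I$ be a closed normal subgroup of $H$. Suppose that $I$ is deep, and that $\delta(M,H)=1$ for every open $M\supseteq I$. Then $H$ is deep.
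\end{lemma}

\begin{proof}
Let $N\subseteq H$ be open and normal, and let $r<1$. Choose $x\in C^{N\cap I}$ whose trace to $C^I$ has absolute value greater than $r|x|$. By density we may take $x$ algebraic over $L$. Then $x$ is fixed by $N\cap M$ for some open subgroup $M$ with $I\subseteq M\subseteq NI$. Since $M/(N\cap M)=I/(N\cap I)$, we have $\delta(N\cap M,M)>r$. Hence
\[
\delta(N,H)\ge\delta(N\cap M,H)=\delta(N\cap M,M)\,\delta(M,H)>r.\qedhere
\]
\end{proof}

\begin{lemma}\label{dense}
If $G$ has a deep open subgroup, then $\Spd L$ is representable by a perfectoid field.
\end{lemma}

\begin{proof}
Let $F=C^\flat$, with $|x|=|x^\sharp|$. We first show that the elements with open stabilizer are dense in $F$. Let $x\in F$, let $H$ be a deep open subgroup, and put $r=\sup_{h\in H}|hx-x|$. Suppose $r>0$. Choose an open normal subgroup $N\subseteq H$ with $|gx-x|\le|p|r$ for all $g\in N$. Let $g_i$ be representatives of $H/N$.

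Since $H$ is deep, there is $w\in F$ such that $w^\sharp\in C^N$, $\sum g_iw^\sharp=1$ and $|w|\le|p|^{-1/2}$. The map $\sharp$ is multiplicative, and it is additive modulo $p$ on $\cO_F$. So
\[
|gw-w|\le|p|^{1/2}\quad(g\in N),\qquad\Bigl|1-\sum g_iw\Bigr|\le|p|^{1/2}.
\]
Put $x_1=x+\sum(g_iw)(g_ix-x)$. Then $|x_1-x|\le|p|^{-1/2}r$. For $h\in H$, the element $hx_1-x_1$ differs from $(hx-x)(1-\sum g_iw)$ by at most $|p|^{1/2}r$. Hence $|hx_1-x_1|\le|p|^{1/2}r$. Iterating, we find an element of $F^H$ within $|p|^{-1/2}r$ of $x$. Since $r$ tends to $0$ as $H$ shrinks, density follows.

The group $G$ acts faithfully on $F$. So the elements with open stabilizer form a Galois extension of $F^G$ with group $G$, and its completion is $F$. Thus $F^G$ is a perfectoid field, and $\Spd L=\Spa F/\underline G=\Spa F^G$.
\end{proof}

\subsection{Nonarchimedean fields}

\begin{prop}\label{field}
Let $K$ and $L$ be nonarchimedean fields of residue characteristic $p$. Suppose that $K$ has characteristic $0$ and is not perfectoid. Then every isomorphism $\Spd K\isom\Spd L$ is the composite of a power of $\varphi$ and an isomorphism induced by $L\cong K$.
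\end{prop}

\begin{proof}
The diamond $\Spd K$ is not representable by a perfectoid field. Otherwise the structure morphism to $\Spd\bQ_p$ would give an untilt of that field, and this untilt would be $K$, by Ax's theorem and descent. In particular $L$ has characteristic $0$.

Let $C_K$ and $C_L$ be the completed algebraic closures. The finite \'etale covers of $\Spd K$ and $\Spd L$ correspond to finite \'etale algebras over $K$ and $L$ \cite[Lemma 15.6]{Sch17}. Passing to universal covers, we lift the given isomorphism to identifications
\[
F:=C_K^\flat=C_L^\flat,\qquad G:=\Gal(\overline K/K)=\Gal(\overline L/L),
\]
compatible with the actions. Let $\sharp\colon F\to C_L$ be the sharp map of the \emph{second} untilt. Let $\varepsilon=(1,\zeta_p,\zeta_{p^2},\dots)\in F$ be defined by primitive roots of unity in the \emph{first} untilt $C_K$. Put $q=\varepsilon^\sharp$, so that $|q-1|<1$.

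Suppose that $\log q=0$. Then $q$ is a $p$-power root of unity. Since $\varepsilon\neq1$, there is $n\in\bZ$ with $(\varepsilon^{p^n})^\sharp=1\ne(\varepsilon^{p^{n-1}})^\sharp$. The kernel of $W(\cO_F)\to\cO_{C_K}$ is generated by $\xi=\sum_{i=0}^{p-1}[\varepsilon^{i/p}]$. The element $\varphi^n(\xi)$ lies in the kernel of $W(\cO_F)\to\cO_{C_L}$. It is primitive of degree one, so it generates that kernel. Thus $\varphi^n$ induces a $G$-equivariant isomorphism $C_K\cong C_L$. Taking invariants proves the assertion.

Suppose now that $\log q\ne0$. We derive a contradiction by applying \S\,\ref{traces} to $L$. Let $\chi_K$ and $\chi_L$ be the two cyclotomic characters of $G$. Choose an open subgroup $G_0$ on which both take values in $1+2p\bZ_p\cong\bZ_p$. Put
\[
G_1=G_0\cap\ker\chi_K,\qquad G_2=G_1\cap\ker\chi_L.
\]
We have $gq=q^{\chi_K(g)}$, and so $g(\log q)=\chi_K(g)\log q$. If $G_1\ne G_0$, apply Lemma \ref{period} with $z=\log q$, taking as base a topological generator of $\chi_K(G_0)$. In all cases we obtain
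\begin{equation}\label{first}
\delta(M,G_0)=1\quad\text{for every open }M\text{ with }G_1\subseteq M\subseteq G_0.
\end{equation}

Next, let $H\subseteq G_1$ be closed, and let $c\colon H\to\bZ_p$ be a continuous surjection. The field $C_K^H$ contains all $p$-power roots of unity. So, for any $n$, the character $c\bmod p^n$ is the Kummer character of some nonzero $x\in C_K^H$. A compatible system of $p$-power roots of $x$ is an element $x^\flat\in F$ with $gx^\flat/x^\flat\in\varepsilon^{c(g)+p^n\bZ_p}$ for $g\in H$. Lemma \ref{period}, with base $q$ and $z=(x^\flat)^\sharp$, gives
\begin{equation}\label{second}
\delta(H_n,H)=1\quad\text{for all such }H,\ c\text{ and all }n.
\end{equation}

If $H\subseteq G_2$, then $C_L^H$ also contains all $p$-power roots of unity. By Kummer theory, every open normal subgroup of index $p$ in $H$ is then $c^{-1}(p\bZ_p)$ for some $c$. So $\delta=1$ for such a subgroup. Also $\delta=1$ for subgroups of index prime to $p$, as the trace of $1$ is then a unit. Using a Sylow subgroup of each finite quotient, we conclude that $G_2$ is deep.

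The group $G_1/G_2$ is trivial or isomorphic to $\bZ_p$. So $G_1$ is deep, by \eqref{second} and Lemma \ref{ext}. Then $G_0$ is deep, by \eqref{first} and Lemma \ref{ext}. By Lemma \ref{dense}, $\Spd K\cong\Spd L$ is representable by a perfectoid field. This is the desired contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
The category of perfectoid spaces over $K$ is equivalent to $\Perf_{/\Spd K}$, and likewise for $L$. By Theorem \ref{A} and Lemma \ref{torsor}, the two categories are equivalent if and only if the residue characteristics agree and $\Spd K\cong\Spd L$. If both fields are perfectoid, this means $K^\flat\cong L^\flat$. If one of them is not perfectoid, then, being perfect, it has characteristic $0$. In that case Proposition \ref{field} gives $K\cong L$.
\end{proof}

\subsection{Rigid analytic spaces}

For an analytic adic space $X$ over $\bZ_p$, we have $|X^\diamond|=|X|$ \cite[Lemma 15.6]{Sch17}. The minimal nonempty subsheaves of $X^\diamond$ are the $\Spd\mathcal{H}(x)$, where $x$ runs through the points of rank one and $\mathcal{H}(x)$ is the completed residue field. Indeed, any nonempty subsheaf contains the image of a rank one geometric point, and that image is of this form.

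\begin{proof}[Proof of Theorem \ref{C}]
We may assume $p=p'$, since otherwise both sides are empty.

First, the rank one points $x$ for which $\mathcal{H}(x)$ is not perfectoid are dense in $|X|$. To see this, take an irreducible component of an affinoid open subset, of dimension $d$. If $d=0$, it is an isolated point, and the hypothesis applies. If $d>0$, choose a finite surjection from it to the $d$-dimensional polydisc, and a point $x$ over the Gauss point. The residue field of $\mathcal{H}(x)$ is finite over a rational function field in $d$ variables of characteristic $p$. It is therefore imperfect, whereas the residue field of a perfectoid field is perfect.

Let $\tau=(\cP,a,u,u')$ be a twist from $X^\diamond$ to $X'^\diamond$. Let $s,s'\colon\cP\to\Spd\bQ_p$ be the composites of $u$ and $u'$ with the two structure morphisms. Take a point $x$ as above, and lift $\Spd\mathcal{H}(x)$ to $\cP$ by Lemma \ref{torsor}. The equivalence $\Phi_\tau$ preserves minimal nonempty subobjects. So, by \eqref{graph}, $u'$ maps this lift isomorphically onto some $\Spd\mathcal{H}(x')\subseteq X'^\diamond$. By Proposition \ref{field}, $s$ and $s'$ differ on the lift by a power of $\varphi$.

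Thus the two composites
\[
\cP\rightrightarrows\mathrm{Div}^1:=\Spd\bQ_p/\varphi^{\bZ}
\]
agree on all such lifts. The lifts are dense in $|\cP|$, because $|\cP|\to|X|$ is open. The v-sheaf $\mathrm{Div}^1$ is separated \cite[Proposition II.1.21]{FS}. So the equalizer is closed, and hence it is all of $\cP$. It follows that
\[
\cP=\coprod_{n\in\bZ}\cP_n,\qquad\cP_n:=\{s'=\varphi^ns\}.
\]
From $sa=s$ and $s'a=\varphi s'$ we get $a(\cP_n)=\cP_{n+1}$ and $b(\cP_n)=\cP_{n-1}$. So $u$ and $u'$ restrict to isomorphisms $X^\diamond\cong\cP_0\cong X'^\diamond$ over $\Spd\bQ_p$, and $\tau$ is the twist attached to this isomorphism. Every isomorphism of twists preserves $\cP_0$. Hence $\Tw(X^\diamond,X'^\diamond)$ is equivalent to the set of isomorphisms $X^\diamond\isom X'^\diamond$ over $\Spd\bQ_p$.

Finally, the morphism to $\Spd\bQ_p$ defines a sheaf $\cO^\sharp$ on $\Perf_{/X^\diamond}$, whose sections are the functions on the untilts. Since $X$ is seminormal, $\cO_X(U)=\cO^\sharp(U^\diamond)$ for every open $U\subseteq X$, by \cite[Theorem 8.2.3]{KL} (cf.\ \cite[Proposition 10.2.3]{SW}). The valuations are read off from the geometric points. The same holds for $X'$. So isomorphisms $X^\diamond\isom X'^\diamond$ over $\Spd\bQ_p$ correspond bijectively to isomorphisms of adic spaces $X\isom X'$. The assertion now follows from Theorem \ref{A}.
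\end{proof}

\begin{thebibliography}{vDdB}

\bibitem[AG]{AG} A. Aizenbud and A. Gal, \emph{Autoequivalences of the category of schemes}, J. Algebra \textbf{502} (2018), 497--505.

\bibitem[Ax]{Ax} J. Ax, \emph{Zeros of polynomials over local fields---the Galois action}, J. Algebra \textbf{15} (1970), 417--428.

\bibitem[CG]{CG} J. Coates and R. Greenberg, \emph{Kummer theory for abelian varieties over local fields}, Invent. Math. \textbf{124} (1996), 129--174.

\bibitem[vDdB]{vDdB} R. van Dobben de Bruyn, \emph{Automorphisms of categories of schemes}, arXiv:1906.00921.

\bibitem[EH]{EH} D. M. Evans and E. Hrushovski, \emph{The automorphism group of the combinatorial geometry of an algebraically closed field}, J. London Math. Soc. (2) \textbf{52} (1995), 209--225.

\bibitem[FF]{FF} L. Fargues and J.-M. Fontaine, \emph{Courbes et fibr\'es vectoriels en th\'eorie de Hodge $p$-adique}, Ast\'erisque \textbf{406} (2018).

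\bibitem[FS]{FS} L. Fargues and P. Scholze, \emph{Geometrization of the local Langlands correspondence}, arXiv:2102.13459.

\bibitem[Gis]{Gis} J. Gismatullin, \emph{Combinatorial geometries of field extensions}, Bull. London Math. Soc. \textbf{40} (2008), 789--800.

\bibitem[KL]{KL} K. S. Kedlaya and R. Liu, \emph{Relative $p$-adic Hodge theory, II: Imperfect period rings}, arXiv:1602.06899.

\bibitem[KT]{KT} K. S. Kedlaya and M. Temkin, \emph{Endomorphisms of power series fields and residue fields of Fargues--Fontaine curves}, Proc. Amer. Math. Soc. \textbf{146} (2018), 489--495.

\bibitem[Mzk]{Mzk} S. Mochizuki, \emph{Categorical representation of locally noetherian log schemes}, Adv. Math. \textbf{188} (2004), 222--246.

\bibitem[Rob]{Rob} A. Robinson, \emph{Complete theories}, North-Holland, 1956.

\bibitem[Sch12]{Sch12} P. Scholze, \emph{Perfectoid spaces}, Publ. Math. IH\'ES \textbf{116} (2012), 245--313.

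\bibitem[Sch17]{Sch17} P. Scholze, \emph{\'Etale cohomology of diamonds}, arXiv:1709.07343.

\bibitem[SW]{SW} P. Scholze and J. Weinstein, \emph{Berkeley lectures on $p$-adic geometry}, Ann. of Math. Stud. \textbf{207}, Princeton Univ. Press, 2020.

\bibitem[Top]{Top} A. Topaz, \emph{The Galois action on geometric lattices and the mod-$\ell$ I/OM}, arXiv:1510.08836.

\bibitem[Wak]{Wak} Y. Wakabayashi, \emph{Categorical representation of superschemes}, arXiv preprint, 2016.

\end{thebibliography}

\end{document}
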